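# How Much Coherence Can a Medium Give? From the Free Particle to Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a particle in thermal equilibrium with any medium, coupled to its position with any strength, is never more coherent than a free particle at the same temperature. This holds, with the best constants, for the Rényi coherence lengths of every order. When information held by the medium is included, we find exactly the orders for which the bound survives. We also show that a homogeneous medium with a finite relaxation energy never drives the density matrix to a δ function.

---

Stodolsky [1] pointed out that a free particle in a thermal environment does not go on losing coherence forever. The Boltzmann factor has the position representation

$$\rho(x,x')\propto e^{-mT(x-x')^2/2\hbar^2},\tag{1}$$

so a particle starting with less coherence than this should gain some from the medium. The argument neglects the coupling in the final state. At finite coupling the particle is correlated with its surroundings, and Eq. (1) is in general false. Could a suitable medium then give more coherence than Eq. (1)? Could a strong one produce the δ function after all?

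Partial answers are known. For linear coupling to oscillators the state is a narrower Gaussian [2]. For a weakly coupled lattice particle, decay of the off-diagonal elements has been proved [3]. Infinite coupling can remove them altogether [4]. The general results we know of concern second moments, notably $\langle P^2\rangle\ge mT$ per component [5]. These do not limit the coherence length, since a very narrow momentum peak together with a small fast component satisfies them.

Here we answer both questions at arbitrary coupling. The lesson is that in equilibrium Eq. (1) is the extreme case among all media. The proofs rest on one fact: the mean energy cost of a random kick to the particle is the same in every medium.

## I. The Coherence Length Bound

We use units $\hbar=m=T=1$, in which the thermal wavelength $\lambda=(2\pi\hbar^2/mT)^{1/2}$ is $\sqrt{2\pi}$. The particle moves in $d$ dimensions and is distinguishable from those of the medium. We take

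$$H=\tfrac12P^2+W(X),\qquad \rho=e^{-H}/Z .\tag{2}$$

Here $W(x)$ is a self-adjoint operator on the Hilbert space of the medium. It contains the medium's own energy, the coupling, and any trap or confining wall. We assume only that $W$ is bounded below, that the form sum is densely defined, and that $\mathrm{Tr}\,e^{-sH}<\infty$ for all $s>0$. The energy, entropy and $\langle P^2\rangle$ are then finite. The kernel $\rho(x,y)$ is an operator on the medium, and "tr" is the trace over the medium.

The quantity corresponding to Eq. (1) is

$$g(r)=\int dx\,\mathrm{tr}\,\rho(x+r,x)=\int dp\,n(p)e^{ipr},$$

where $n$ is the momentum distribution. Its range is measured by the lengths

$$L_\alpha=2\pi\,e^{-h_\alpha(n)/d},\qquad h_\alpha(n)=\frac1{1-\alpha}\ln\int n^\alpha ,\tag{3}$$

with the usual limits at $\alpha=1,\infty$. For example, $L_2^d=\int|g|^2$ is the familiar coherence volume.

Let $\gamma_t$ be the centered normal density with variance $t$ per component. For the Maxwellian $M=\gamma_1$, that is for Eq. (1), these lengths are

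$$\lambda_\alpha=\lambda\,\alpha^{1/[2(1-\alpha)]},\qquad \lambda_1=\lambda/\sqrt e,\qquad\lambda_\infty=\lambda .\tag{4}$$

Our first result is that for every medium

$$\boxed{\,L_\alpha\le\lambda_\alpha\qquad\text{for all }0<\alpha\le\infty\,}\tag{5}$$

The case $\alpha=1$ already implies the second moment bound, since a Gaussian has the largest entropy at a given variance.

Averaging over $x$ and discarding the medium may hide coherence. As noted in [1], selecting events by a "tag" can bring it back. We therefore also compare the full $\rho$ with the position-diagonal operators $\sigma=\sigma(X)$, where $\sigma(x)\ge0$ and $\int\mathrm{tr}\,\sigma(x)\,dx=1$. With $\kappa=(\alpha-1)/2\alpha$, define

$$\begin{aligned}
\ell_\alpha^{\,d(\alpha-1)}&=\max_\sigma\mathrm{Tr}\,\rho^\alpha\sigma^{1-\alpha}=\Big(\int dx\,\mathrm{tr}\,[\rho^\alpha(x,x)]^{1/\alpha}\Big)^{\alpha}, &&\alpha<1,\\
d\ln\ell_1&=S_X-S(\rho),\qquad S_X=-\int dx\,\mathrm{tr}\,\rho(x,x)\ln\rho(x,x),\\
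\ell_\alpha^{\,d(\alpha-1)}&=\inf_\sigma\mathrm{Tr}\,(\sigma^{-\kappa}\rho\,\sigma^{-\kappa})^\alpha,&&1<\alpha<\infty,\\
\ell_\infty^{\,d}&=\inf\{c:\ \rho\le c\,\sigma\text{ for some }\sigma\}.
\end{aligned}\tag{6}$$

Here $S$ is the von Neumann entropy, and the closed form in the first line is Hölder's inequality. The quantities $d\ln\ell_\alpha$ are continuum versions of the Rényi relative entropies of coherence [6], taken with the divergences that govern hypothesis testing [7]. A pure state spread uniformly over a volume $\Omega$ has $\ell_\alpha^d=\Omega$.

Our second result is that for every medium

$$\boxed{\,\ell_\alpha\le\lambda_\alpha\qquad\text{for }0<\alpha\le1\text{ and for }\alpha=\infty\,}\tag{7}$$

and that this is false for every other $\alpha$.

The constants in Eqs. (5) and (7) cannot be improved. They do not depend on the coupling, the statistics of the medium or the size of the container.

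For the proofs, let $U_k=e^{ik\cdot X}$ be a kick of momentum $k$. It commutes with $W$, so

$$H(k)\equiv U_k^\dagger HU_k=H+k\cdot P+\tfrac12k^2 .\tag{8}$$

Real kicks will give the orders $\alpha\le1$, and imaginary kicks the rest.

## II. Real kicks

Write $A_k=U_kAU_k^\dagger$ and $A^{(t)}=\int\gamma_t(k)A_k\,dk$. This average multiplies $A(x,y)$ by $e^{-t(x-y)^2/2}$. The entropy gain

$$\chi(t)=S(\rho^{(t)})-S(\rho)$$

is the Holevo information which the kicked system holds about the kick. By Eq. (8) the mean energy rises by $dt/2$. Since $\rho$ minimizes the free energy,

$$0\le\chi(t)\le dt/2 .\tag{9}$$

**The growth of $\chi$.** We adapt the Stam–Blachman argument, in the quantum form developed in [8]. Let $K$ and $Y$ be independent, with densities $\gamma_u$ and $\gamma_w$, and let $0\le\theta\le1$. Consider two carriers of information about $K$: the state $(\rho^{(v)})_{\theta K}$ and the classical vector $Y+(1-\theta)K$.

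The carriers are independent given $K$, so together they hold at most the sum of their separate informations. If we kick the state by the vector and then forget the vector, we get $(\rho^{(v+w)})_K$. This operation cannot add information. Hence

$$\chi(v+w+u)-\chi(v+w)\le\chi(v+\theta^2u)-\chi(v)+\frac d2\ln\Big(1+\frac{(1-\theta)^2u}{w}\Big).\tag{10}$$

The left side is an information, so $\chi$ is nondecreasing. Taking $v=0$, $\theta=1$ and using Eq. (9) shows that $\chi$ is Lipschitz. We may therefore differentiate it almost everywhere and integrate back.

Taking $v=0$, $\theta=1/(1+w)$ and $u\to0$ gives $\chi'(w)\le d/[2(1+w)]$, so

$$\chi(t)\le\frac d2\ln(1+t).\tag{11}$$

Now fix $0<\alpha<1$ and put $t=(1-\alpha)/\alpha$. In Eq. (10) take $\theta=\alpha$, $v=\alpha z$, $w=t(1+\alpha z)$, so that $v+w=t+z$, and let $u\to0$. The result is

$$\chi'(t+z)\le\alpha^2\chi'(\alpha z)+\frac d2\,\frac{\alpha(1-\alpha)}{1+\alpha z}.$$

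Integration over $0\le z\le u$ gives

$$\chi(t)\ge\chi(t+u)-\alpha\chi(\alpha u)-\frac d2(1-\alpha)\ln(1+\alpha u).\tag{12}$$

We also need a lower bound at large $u$. A momentum measurement on $\rho_K$ yields $P+K$, where $P$ has density $n$. Holevo's bound gives $\chi(u)\ge h_1(\gamma_u)-h_1(n)$, and $h_1(n)$ is bounded above because $\langle P^2\rangle$ is finite. So $\chi(u)\ge\frac d2\ln u-\text{const}$. It follows that

$$\limsup_{u\to\infty}\,[\chi(u)-\chi(\alpha u)]\ge\frac d2\ln\frac1\alpha ,\tag{13}$$

since otherwise summing along $u=\alpha^{-j}$ would contradict this growth.

**From entropies to powers.** Put $q=1/\alpha$, $z=u/\alpha$ and $B=(\rho^\alpha)^{(z)}$. We estimate $\|B\|_q=(\mathrm{Tr}\,B^q)^{1/q}$ from both sides. Write $D(A\|B)=\mathrm{Tr}\,A(\ln A-\ln B)$.

For the lower bound use the trial state $\tau=\rho^{(t+u)}$. Positivity of $D(\tau\|B^q/\mathrm{Tr}B^q)$ says that

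$$\ln\|B\|_q\ge-D(\tau\|B)-(1-\alpha)S(\tau).$$

Now $\tau$ and $B$ are mixtures of the kicked operators $(\rho^{(t)})_k$ and $(\rho^\alpha)_k$, with weights $\gamma_u$ and $\gamma_z$. Forgetting the label $k$ can only lower the relative entropy, so

$$D(\tau\|B)\le D(\gamma_u\|\gamma_z)+D(\rho^{(t)}\|\rho^\alpha).$$

Both terms are explicit, the second by the energy cost of the kicks:

$$D(\gamma_u\|\gamma_z)=\tfrac d2(\alpha-1-\ln\alpha),\qquad D(\rho^{(t)}\|\rho^\alpha)=-(1-\alpha)S(\rho)-\chi(t)+\tfrac d2\alpha t .$$

Since $\alpha t=1-\alpha$ and $S(\tau)=S(\rho)+\chi(t+u)$, the unknown $S(\rho)$ cancels, leaving

$$\ln\|B\|_q\ge\chi(t)-(1-\alpha)\chi(t+u)+\tfrac d2\ln\alpha .$$

Insert Eq. (12), use $\chi(t+u)\ge\chi(u)$, and subtract $\ln\|\gamma_z\|_q=\frac d2[\ln\alpha-(1-\alpha)\ln2\pi u]$. This gives

$$\ln\frac{\|B\|_q}{\|\gamma_z\|_q}\ge\alpha[\chi(u)-\chi(\alpha u)]+\frac d2(1-\alpha)\ln\frac{2\pi u}{1+\alpha u}.$$

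By Eq. (13),

$$\limsup_{u\to\infty}\frac{\|B\|_q}{\|\gamma_z\|_q}\ge(2\pi)^{d(1-\alpha)/2}\alpha^{-d/2}=\int M^\alpha .\tag{14}$$

There are two upper bounds to set against this.

For the first, write $\|B\|_q=\mathrm{Tr}\,B\,\xi^{1-\alpha}$ with the state $\xi=B^q/\mathrm{Tr}B^q$. For $0<\alpha<1$, a measurement on both states cannot decrease $\mathrm{Tr}\,\rho_k^\alpha\xi^{1-\alpha}$ [9]. Measure the momentum, and let $n_\xi$ be its density in $\xi$. Then

$$\|B\|_q\le\int dp\,n(p)^\alpha\int dk\,\gamma_z(k)\,n_\xi(p+k)^{1-\alpha}\le\|\gamma_z\|_q\int n^\alpha ,$$

by Hölder's inequality in $k$. With Eq. (14) this gives $\int n^\alpha\ge\int M^\alpha$, which is Eq. (5) for $\alpha<1$.

For the second, any positive trace class operator has a kernel of the form $A(x,y)=V(x)V(y)^\dagger$, the columns of $V$ being its weighted eigenfunctions. Then $A^{(z)}=V(X)G(P)V(X)^\dagger$ with $G=(2\pi)^d\gamma_z$. The Lieb–Thirring trace inequality [10] states that

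$$\mathrm{Tr}\,(G^{1/2}CG^{1/2})^q\le\mathrm{Tr}\,G^{q/2}C^qG^{q/2}$$

for positive $C,G$ and $q\ge1$. With $C=V^\dagger V$ it yields

$$\mathrm{Tr}\,(A^{(z)})^q\le(2\pi)^{d(q-1)}\int\gamma_z^q\;\int dx\,\mathrm{tr}\,A(x,x)^q .\tag{15}$$

For $A=\rho^\alpha$ this reads $\|B\|_q/\|\gamma_z\|_q\le(2\pi/\ell_\alpha)^{d(1-\alpha)}$. Since $\int M^\alpha=(2\pi/\lambda_\alpha)^{d(1-\alpha)}$, Eq. (14) proves Eq. (7) for $\alpha<1$.

**The order $\alpha=1$.** Finite kinetic energy puts the square root of the position density in the Sobolev space $H^1$ [11]. By Sobolev's inequality, $\int\mathrm{tr}\,\rho(x,x)^q\,dx$ is then finite for some $q>1$. Take $A=\rho$ in Eq. (15), take logarithms, divide by $1-q$, and let $q\downarrow1$. The Rényi entropies increase to their Shannon and von Neumann limits, and we get

$$S(\rho)+\chi(z)\ge S_X+\frac d2\ln\frac{ez}{2\pi}.$$

Equation (11) with $z\to\infty$ now gives $\ell_1\le\lambda_1$.

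## III. Imaginary kicks

The operator $P$ is infinitesimally form bounded with respect to $H$. Equation (8) therefore defines sectorial operators for complex $k$, and $e^{-H(k)/2}$ is an entire function of $k$ [12]. The use of imaginary $k$ goes back to Combes and Thomas [13].

For real $a$, the real part of $H(ia)$ is $H-a^2/2$. We claim that the Hilbert–Schmidt norm obeys

$$\|e^{-H(ia)/2}\|_2^2\le Z\,e^{a^2/2}.\tag{16}$$

For matrices this is an inequality of Bernstein [14]. To see it here, let $j$ orthonormal vectors evolve under $e^{-sH(ia)}$. Let $\Delta(s)$ be their Gram determinant and $\Pi_s$ the projection on their span. If $E_1\le E_2\le\dots$ are the eigenvalues of $H$, the variational principle gives

$$\frac{d\ln\Delta}{ds}=-2\,\mathrm{Re\,Tr}\,\Pi_sH(ia)\le-2\sum_{i\le j}(E_i-a^2/2).$$

The supremum of $\Delta(\tfrac12)$ over initial vectors is the product of the $j$ largest squared singular values of $e^{-H(ia)/2}$. This product is thus at most $\prod_{i\le j}e^{-E_i+a^2/2}$, for every $j$. Weak log-majorization implies the same ordering for the sums, which is Eq. (16).

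Let $\psi(x,y)$ be the kernel of $\rho^{1/2}$. For real $k$ the kernel of $Z^{-1/2}e^{-H(k)/2}$ is $e^{-ik\cdot(x-y)}\psi(x,y)$. Between compactly supported wavefunctions both expressions are entire in $k$, so the identity extends to $k=ia$. Introduce the even probability density

$$f(r)=\int dy\,\mathrm{tr}\,\psi(y+r,y)^\dagger\psi(y+r,y).$$

Then Eq. (16) says that $\int f(r)\,e^{2a\cdot r}dr\le e^{a^2/2}$.

For $0<s<1$, average this over $a$ with weight $\gamma_{1-s}$, obtaining $\int f\,e^{2(1-s)r^2}\le s^{-d/2}$. Hölder's inequality then gives

$$\int f^s\le\Big(\int f\,e^{2(1-s)r^2}\Big)^{s}\Big(\int e^{-2sr^2}\Big)^{1-s}\le\int\gamma_{1/4}^{\,s}.\tag{17}$$

**The lengths $L_\alpha$.** Regard $F(r)=\psi(\,\cdot+r,\cdot\,)$ as a vector in the Hilbert space of square integrable, Hilbert–Schmidt valued functions of $y$. Its squared norm is $f(r)$. Its unitary Fourier transform in $r$ has squared norm $n(p)$.

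Beckner's inequality [15] states that $\|\hat F\|_{b'}\le C_b\|F\|_b$ for scalar functions, where $1\le b\le2$ and $1/b+1/b'=1$, with equality for real Gaussians. It holds with the same constant for vectors. Indeed, applying Minkowski's inequality twice to the components,

$$\|\hat F\|_{b'}^2\le\sum_j\|\hat F_j\|_{b'}^2\le C_b^2\sum_j\|F_j\|_b^2\le C_b^2\|F\|_b^2 .$$

For $1<\alpha\le\infty$ take $b'=2\alpha$ and $b=2s$, so that $s=\alpha/(2\alpha-1)$. Using Eq. (17),

$$\|n\|_\alpha\le C_b^2\Big(\int f^s\Big)^{1/s}\le C_b^2\Big(\int\gamma_{1/4}^{\,s}\Big)^{1/s}=\|M\|_\alpha .$$

The last step is Beckner's case of equality, since $\sqrt{\gamma_{1/4}}$ has Fourier transform $\sqrt M$. This proves Eq. (5) for $\alpha>1$. The case $\alpha=1$ follows from $h_1(n)\ge h_\alpha(n)\ge h_\alpha(M)$ as $\alpha\downarrow1$.

**The length $\ell_\infty$.** For any wavefunction $\phi$ we have $(\rho^{1/2}\phi)(y)=\int dr\,\psi(y,y+r)\phi(y+r)$. Apply the Schwarz inequality in $r$ with weight $\sqrt f$, omitting the points where $f=0$. This gives $\rho\le\Sigma(X)$, where

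$$\Sigma(x)=\Big(\int\sqrt f\Big)\int\frac{dr}{\sqrt{f(r)}}\;\psi(x-r,x)^\dagger\psi(x-r,x).$$

By Eq. (17) with $s=\frac12$,

$$\int\mathrm{tr}\,\Sigma(x)\,dx=\Big(\int\sqrt f\Big)^2\le(2\pi)^{d/2}=\lambda^d .$$

Hence $\ell_\infty\le\lambda$, and Eq. (7) is proved.

## IV. A tempting extension

Since Eq. (7) holds at $\alpha=1$ and at $\alpha=\infty$, one expects it to hold in between. It does not. For a weak harmonic trap, $W=\frac12\omega^2x^2$, and any fixed $1<\alpha<\infty$,

$$\frac{\ell_\alpha}{\lambda_\alpha}=1+\frac{\alpha-1}{24\,\alpha}\,\omega^2+O(\omega^4).\tag{18}$$

We take $d=1$; the same steps apply to products in higher dimensions. Let $\Gamma_{v,s}$ be the Gaussian state with kernel

$$(2\pi v)^{-1/2}e^{-(x+y)^2/8v-s(x-y)^2/2},$$

and put $\nu=\sqrt{vs}$. It is a thermal state of some oscillator, so its powers have positive Gaussian kernels, and

$$\frac1{\mathrm{Tr}\,\Gamma_{v,s}^\alpha}=(\nu+\tfrac12)^\alpha-(\nu-\tfrac12)^\alpha=\alpha\nu^{\alpha-1}\Big[1+\frac{(\alpha-1)(\alpha-2)}{24\nu^2}+O(\nu^{-4})\Big].\tag{19}$$

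The normalized $\alpha$-th power has position variance $(v/\alpha)[1+O(\nu^{-2})]$. Our state is $\rho=\Gamma_{v,s}$, with $s=\frac\omega2\coth\frac\omega2=1+\omega^2/12+O(\omega^4)$ and $v=s/\omega^2$.

Try $\sigma_0=\gamma_v$ in Eq. (6). Multiplying the kernels,

$$A_0\equiv\sigma_0^{-\kappa}\rho\,\sigma_0^{-\kappa}=(2\pi v)^\kappa\sqrt\alpha\;\Gamma_{\alpha v,s'},\qquad s'=s-\frac{\alpha-1}{4\alpha v}.$$

Equation (19) then gives

$$\frac{\ln\mathrm{Tr}A_0^\alpha}{\alpha-1}-\ln\lambda_\alpha=-\frac12\ln s'-\frac{\alpha-2}{24\alpha}\omega^2+O(\omega^4)=\frac{\alpha-1}{24\alpha}\omega^2+O(\omega^4).$$

It remains to show that no other $\sigma$ does better at this order. The function $A_0(x,y)A_0^{\alpha-1}(y,x)/\mathrm{Tr}A_0^\alpha$ is a probability density. Both its marginals equal the normal density $\sigma_1(x)=A_0^\alpha(x,x)/\mathrm{Tr}A_0^\alpha$, which has variance $v[1+O(\omega^2)]$.

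For any $\sigma$, Hölder's inequality followed by Jensen's inequality for this density gives

$$\|\sigma^{-\kappa}\rho\,\sigma^{-\kappa}\|_\alpha\ge\frac{\mathrm{Tr}\,\sigma^{-\kappa}\rho\,\sigma^{-\kappa}A_0^{\alpha-1}}{\|A_0\|_\alpha^{\alpha-1}}\ge\|A_0\|_\alpha\,e^{2\kappa\int\sigma_1\ln(\sigma_0/\sigma)}\ge\|A_0\|_\alpha\,e^{-2\kappa D(\sigma_1\|\sigma_0)}.$$

The last step uses $D(\sigma_1\|\sigma)\ge0$. Since $D(\sigma_1\|\sigma_0)=O(\omega^4)$, Eq. (18) follows. The expansion is not uniform in $\alpha$, so there is no conflict with the bound at $\alpha=\infty$.

The same example shows that our constants are the best possible. As $\omega\to0$:

- We have $n=\gamma_s$, so $L_\alpha=\lambda_\alpha/\sqrt s\to\lambda_\alpha$.
- For $\alpha<1$, inserting Eq. (19) and the variance just quoted in Eq. (6) gives $\ell_\alpha\to\lambda_\alpha$.
- We have $S_X=\frac12\ln2\pi ev$ and $S(\rho)=\ln e\nu+o(1)$, so $\ell_1\to\lambda_1$.
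- The inequality $\rho\le c\sigma$ implies $2\pi n(p)\le c$. Thus $L_\infty\le\ell_\infty\le\lambda$, and $\ell_\infty\to\lambda$.

## V. The particle at finite times

We turn to the δ function, and to the exact time evolution. Take a periodic box of side $b$ and a homogeneous medium,

$$W(x)=e^{-ix\cdot Q}W_0\,e^{ix\cdot Q},$$

where $Q$ is the momentum of the medium. Assume that $W_0$ is bounded below and that $\mu_*=e^{-W_0}/\mathrm{tr}\,e^{-W_0}$ exists. The initial state is $\rho_0\otimes\mu$, with finite energy and with $\mu$ translation invariant.

The only property of the medium which enters is the relaxation energy $\Lambda=D(\mu\|\mu_*)$. This is the free energy released when the medium relaxes around a particle held fixed. For thermal phonons with frequencies $\omega_k$ and linear couplings $g_k$, it is $\sum|g_k|^2/\omega_k$.

Let $n_t$ be the momentum distribution at time $t$, and let $M$ now be the Maxwellian on the momentum lattice. Then at all times

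$$D(n_t\|M)\le D(n_0\|M)+\Lambda .\tag{20}$$

The derivation is an entropy balance as in [16], made in the frame of the particle [17]. Averaging over joint translations of particle and medium commutes with the evolution and does not change $n_t$. We may therefore start from $n_0(P)\otimes\mu$.

The total state $R_t$ then stays translation invariant. The particle's state is $n_t(P)$, and its position is uniformly distributed. Given $X=x$, the medium is in the translate by $x$ of a single state $\mu_t$, with $\mu_0=\mu$. In particular $\langle W\rangle_t=\mathrm{tr}\,\mu_tW_0$.

Let $\bar\mu_t$ be the reduced state of the medium. Measuring $X$ cannot increase the mutual information of particle and medium, so

$$S(n_t)+S(\bar\mu_t)-S(R_t)\ge S(\bar\mu_t)-S(\mu_t).$$

Finite energy makes $S(n_t)$, $S(\mu_t)$ and $S(R_t)$ finite, and $S(\bar\mu_t)\le S(R_t)+S(n_t)$. Thus $S(R_t)\le S(n_t)+S(\mu_t)$, with equality at $t=0$.

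Both $S(R_t)$ and the energy $\frac12\langle P^2\rangle_t+\mathrm{tr}\,\mu_tW_0$ are conserved. Subtracting the entropies from the energy gives

$$D(n_t\|M)+D(\mu_t\|\mu_*)\le D(n_0\|M)+D(\mu\|\mu_*),$$

and Eq. (20) follows.

To express this in terms of coherence, note that in the box $L_1=b\,e^{-S(n_t)/d}$. Put

$$y=(\lambda_1/L_1)^2,\qquad \epsilon=\frac{\pi^2}{3b^2},\qquad \Theta=\frac{\langle P^2\rangle_t}{d}+\epsilon .$$

Spread each lattice weight uniformly over its cell. The resulting density has second moment $\Theta$ per component and the same entropy as $\gamma_y$, so $y\le\Theta$. Poisson summation gives $\sum_pe^{-p^2/2}\ge(b/\lambda)^d$, and hence

$$D(n_t\|M)\ge\tfrac d2(\Theta-\epsilon-1-\ln y).$$

Combining these with Eq. (20), both $y$ and $\Theta$ lie in the interval of $x$ defined by

$$x-1-\ln x\le\eta,\qquad\eta=\frac2d\big[D(n_0\|M)+\Lambda\big]+\epsilon .\tag{21}$$

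The coherence length therefore stays forever within a fixed window around the value of Eq. (1). Furthermore $x-1-\ln x\ge x/2-\ln2$, so

$$\mathrm{Re}\,g_t(r)\ge1-\tfrac12\langle P^2\rangle_t\,r^2\ge1-d\,(\eta+\ln2)\,r^2 .\tag{22}$$

For a fixed smooth initial wavepacket, $D(n_0\|M)$ stays bounded as the box grows. As long as $\Lambda$ does too, Eq. (22) excludes the δ function uniformly in time and volume. No Markov or weak coupling approximation has been made. In the phonon example $\Lambda$ grows as the square of the coupling, so complete decoherence at infinite coupling [4] is not excluded.

## VI. Some Consequences and Open Questions

A) Tagging has a limited yield. Measure the medium, with outcome operators $O_j\ge0$ summing to one. Outcome $j$ has probability $w_j$ and leaves the particle in a state $\rho_j$. From $\rho\le\Sigma(X)$ we get $w_j\rho_j\le\mathrm{tr}\,O_j\Sigma(X)$, and so

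$$\sum_jw_j\,\ell_\infty(\rho_j)^d\le\lambda^d .$$

Whatever the tag, at most a fraction $\lambda^d/\Omega$ of the events can have coherence volume $\Omega$ or more.

B) The case $\alpha=1$ of Eq. (7) is an uncertainty relation in reverse. For a particle in a potential, with $S_X$ finite,

$$S_X+h_1(M)\le S(\rho)+d\ln2\pi\le S_X+h_1(n).$$

The right inequality is that of Frank and Lieb [18] and holds for general states. The left one is special to thermal states.

C) The case $\alpha<1$ bounds the partition function. Define an effective potential at the higher temperature $1/\alpha$ by $e^{-\alpha H}(x,x)=(2\pi\alpha)^{-d/2}e^{-\alpha W_\alpha(x)}$. Then Eq. (7) reads

$$Z\le\lambda^{-d}\int dx\,\mathrm{tr}\,e^{-W_\alpha(x)},$$

which becomes an identity at $\alpha=1$. For a scalar potential, the Feynman–Kac formula and Jensen's inequality give $\int e^{-W_\alpha}\le\int e^{-W}$. So this sharpens the Golden–Thompson–Symanzik bound [19] by the classical partition function.

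D) Several things remain open. We do not know the best constants for $\ell_\alpha$ when $1<\alpha<\infty$. Equation (5) suggests that $M$ majorizes $n$, but we have not proved this. Finally, Eq. (21) confines the coherence length without showing that it converges. Convergence needs further assumptions, as the case of zero coupling shows.
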